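# Counting the diabolical points of a convex quantum billiard with a movable corner

Claude

*Autonomous unpublished manuscript*

## Abstract

A Berry phase of π shows that a loop in the parameter plane of a quantum billiard encloses a spectral degeneracy. It does not give the number of degeneracies, and a vanishing phase does not exclude them. Here we determine this number for the first two excited states of a hard-wall convex billiard with a movable corner, the deformation used to visualise the Berry phase of exciton-polaritons. We prove that, if a corner is drawn out of any convex billiard in which the two levels are distinct, exactly two positions of the corner make them degenerate. Both are diabolical points, and they have the same chirality. The rotation of the nodal line, which is visible in the probability density, therefore counts the enclosed degeneracies exactly. A vertex of a convex polygon has at most one degenerate position within its convex range. For a quadrilateral, this position exists if and only if the opposite angle exceeds 60°. No symmetry, small deformation or two-level approximation is assumed.

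## Introduction

A real eigenstate carried around a conical intersection of energy levels returns with its sign reversed. This is the simplest Berry phase [1], and it underlies the Longuet-Higgins test, by which a sign change along a loop implies a degeneracy inside it [2]. In quantum billiards, such diabolical points were located numerically for triangles [3] and related to the motion of nodal lines [3,4]. The sign change was later observed in microwave resonators [5].

Estrecho et al. [6] observed it in an optically defined exciton-polariton billiard. They displaced one corner of a nearly square trap and found a degeneracy of the first two excited states. The nodal line made a half-turn along a loop around this point, and no net turn along a loop avoiding it. Their interpretation uses a two-level Hamiltonian and is limited to small deformations. It leaves open whether a given billiard has such a point, how many it has, and whether a zero Berry phase rules one out.

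The known rigorous results do not answer these questions. In a convex billiard the first excited level is at most double [7], and its nodal line joins two boundary points [8,9]. A recent preprint extends both facts to simply connected billiards [10]. The closest global result that we know is the computer-assisted theorem of Endo and Liu [11], that the equilateral triangle is the only triangle in which this level is double.

In this work, we count the degeneracies produced by a movable corner in an arbitrary convex billiard. We show that they all have the same chirality, and then find their total charge from a large loop. Topological sum rules and a common orientation of cones have been used in this way for spin Hamiltonians [12,13]. The new ingredient is a sign inequality for the level splitting in a billiard. It combines Rellich identities, applied to this level by Lin [7], with the classical theory of total positivity [14].

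## Results

By a *billiard* we mean a compact convex set $K\subset\mathbb R^2\simeq\mathbb C$ with nonempty interior. Shapes are compared in the Hausdorff distance. The energies $\lambda_1<\lambda_2\le\lambda_3\le\dots$ are the Dirichlet eigenvalues of $-\Delta$ in its interior. We call $K$ *degenerate* if $\lambda_2=\lambda_3$.

The nodal line of a real eigenfunction belonging to $\lambda_2$ has two distinct ends on the wall. Let $\theta$, defined modulo $\pi$, be the direction of the chord joining them. It can be read from the probability density, and it varies continuously among nondegenerate billiards (Lemma 1 in Methods). Every loop of such billiards therefore has an integer *nodal winding*
$$w=\Delta\theta/\pi ,$$
which is invariant under deformations of the loop that avoid degeneracy.

The sign of the eigenfunction orients the chord, and reversing the sign reverses the orientation. The Berry phase of the state is thus exactly
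$$\gamma=\pi w \pmod{2\pi}. \tag{1}$$

Now fix a billiard $Q$ and draw a corner out of it to the point $D$:
$$K_D=\operatorname{conv}(Q\cup\{D\}).$$
The coordinates of $D$ are the two deformation parameters. For the quadrilaterals of Ref. [6], $Q$ is the right triangle formed by the three fixed corners. A *degeneracy point* of $Q$ is a point $D\notin Q$ for which $K_D$ is degenerate.

**Theorem 1.** *Every degeneracy point $D$ of any billiard $Q$ is diabolical: there are constants $c_1,c_2>0$ such that*
$$c_1|\delta|\le(\lambda_3-\lambda_2)(K_{D+\delta})\le c_2|\delta|$$
*for small $\delta$. A small anticlockwise circle around $D$ has $w=+1$.*

Thus the two energy surfaces never touch tangentially, and contributions to $w$ never cancel. This makes an exact count possible.

**Theorem 2.** *Every nondegenerate billiard $Q$ has exactly two degeneracy points, $D_1$ and $D_2$. For every loop $\Gamma$ of the corner that avoids them,*
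$$w(\Gamma)=\operatorname{ind}(\Gamma,D_1)+\operatorname{ind}(\Gamma,D_2), \tag{2}$$
*where $\operatorname{ind}$ is the winding number of the loop about a point.*

*Proof.* The set of $D$ with $K_D$ degenerate is closed and disjoint from $Q$. It is discrete by Theorem 1. It is bounded because sufficiently elongated billiards are nondegenerate (Lemma 5). Hence it consists of finitely many points $D_1,\dots,D_N$. Theorem 1 and additivity of the degree give $w(\Gamma)=\sum_j\operatorname{ind}(\Gamma,D_j)$.

It remains to find $w$ on a large circle $D=Re^{it}$. Let $Q$ lie in the disc $|x|\le r$. Using Minkowski sums, define
$$K_{s,t}=\operatorname{conv}\Big(\big[(1-s)Q+s\,e^{it}Q\big]\cup\{Re^{it}\}\Big),\qquad 0\le s\le1 .$$
These billiards have width at most $2r$ and diameter at least $R-r$, so for large $R$ none is degenerate. At $s=0$ we have the original loop. At $s=1$ we have one full rotation of a rigid shape, for which $\Delta\theta=2\pi$. Therefore $N=2$. ∎

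For a simple anticlockwise loop of any size, the number of half-turns of the nodal chord equals the number of enclosed degeneracies. In particular, $w=0$ proves that there are none. A loop around both points has zero Berry phase but $w=2$.

For polygons we can say more. Let $CA$ be a side of a convex polygon $Q$. The *cap* over $CA$ is the open convex region beyond the line $CA$ and on the inner side of the lines of the two neighbouring sides. It consists of the points $D$ that can be inserted between $C$ and $A$ so that all angles of the new polygon are below 180°.

**Theorem 3.** *Let $Q$ be a convex polygon with a side $CA$.*

*(i) The cap over $CA$ contains at most one degeneracy point.*

*(ii) It contains none if $Q$ has an angle of at most 60° at a vertex other than $A$ and $C$.*

*(iii) If $Q$ is a triangle $ABC$, it contains one if and only if the angle at $B$ exceeds 60°.*

By Theorem 1 and part (i), the Longuet-Higgins test is necessary as well as sufficient within a cap. A simple loop there has Berry phase $\pi$ if and only if it encloses a degeneracy.

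Part (iii) classifies the degenerate convex quadrilaterals. Any three consecutive vertices forming an angle greater than 60° have exactly one degenerate completion. Part (ii), together with the result for triangles, gives a purely geometric obstruction.

**Corollary.** *Every degenerate convex polygon other than the equilateral triangle has all its angles greater than 60°. The bound is sharp, since every angle strictly between 60° and 180° occurs in a degenerate quadrilateral.*

In the geometry of Ref. [6] the angle at $B$ is 90°. The hard-wall model therefore has exactly one diabolical point in the whole convex range of the corner, whatever the aspect ratio of the initial rectangle.

For the unit square this point is the undeformed shape. Take the modes $u=2\sin2\pi x\sin\pi y$ and $v=2\sin\pi x\sin2\pi y$, and shift the corner $(1,1)$ by $(X,Y)$. Equations (4) and (9) in Methods give, to first order,
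$$\lambda_3-\lambda_2=\Big|\,3\pi^2(X-Y)+\tfrac{128}{9}\,i\,(X+Y)\Big| . \tag{3}$$
The cone is elliptical even for ideal walls, with axis ratio $27\pi^2/128\approx2.08$.

## Discussion

These theorems concern the lowest doublet of the Hermitian hard-wall billiard, the model used for the energy surfaces in Ref. [6]. An exciton-polariton trap also has soft walls, gain and loss, and a non-Hermitian perturbation generally splits a diabolical point into two exceptional points [15]. We do not claim an exact count for that problem, for higher levels or for nonconvex shapes. Theorem 2 assumes that $Q$ is nondegenerate, whereas Theorems 1 and 3 do not.

Within this model, the half-turn of the nodal line seen near the square is one case of an exact counting law. It holds for curved or straight walls and for deformations of any size. Density images determine the integer $w$, of which the Berry phase records only the parity.

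The results suggest two tests with reconfigurable resonators. A corner taken around a nondegenerate convex trap at a large distance should turn the nodal chord through $2\pi$. The diabolical point of a quadrilateral should leave the convex range when the opposite angle is reduced to 60°.

## Methods

### Known facts

We use the following published results for convex billiards.

**(A)** The closure of the nodal set of any real second eigenfunction is a simple arc. It meets $\partial K$ only at its two distinct ends and separates the two nodal domains. This is the theorem of Melas and Alessandrini [8,9], together with Courant's theorem.

**(B)** The diameter of this arc is at most $c_0$ times the inradius of $K$, where $c_0$ is an absolute constant [16].

**(C)** Eigenfunctions belong to $H^2$ [17], so Green's and Rellich's identities hold with boundary traces.

We also use standard compactness properties. If $K_j\to K$, the eigenvalues converge, by comparison with dilated copies of $K$. Normalised eigenfunctions of fixed index, extended by zero, are uniformly Lipschitz. This follows from the $L^\infty$ bound, a quadratic barrier in a supporting strip, and interior gradient estimates. Subsequences therefore converge uniformly to normalised eigenfunctions of $K$.

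Boundaries are oriented anticlockwise, and $n$ is the outward normal.

### Nodal chord and boundary phase

Let $f\ne0$ be a real second eigenfunction with eigenvalue $\lambda$. Let $I(f)$ be the open boundary arc adjoining $\{f>0\}$, running from $a(f)$ to $b(f)$. Then $b(f)=a(-f)$. The flux $-\partial_nf$ is nonnegative almost everywhere on $I(f)$ and nonpositive almost everywhere on $I(-f)$.

**Lemma 1.** *The flux does not vanish identically on any arc. The points $a(f)$ and $b(f)$ depend continuously on $(K,f)$.*

*Proof.* The zero extension of $f$ satisfies $(\Delta+\lambda)f=-\partial_nf\,ds$ as a distribution. If the flux vanished on an arc, this extension would be analytic across the arc and hence identically zero.

Let $(K_j,f_j)\to(K,f)$. By the same identity, the fluxes converge as distributions. Pass to a subsequence along which the closures of $I(\pm f_j)$ converge to closed arcs $J_\pm$ of $\partial K$, possibly a point and the whole boundary. These arcs cover $\partial K$ and have disjoint interiors. The flux of $f$ is nonnegative off $J_-$ and nonpositive off $J_+$. Since it vanishes on no arc, $J_\pm$ are the closures of $I(\pm f)$. Hence the endpoints converge. ∎

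The map $f\mapsto b(f)-a(f)\in\mathbb R^2\setminus\{0\}$ is continuous and odd. By the Borsuk–Ulam theorem the eigenspace has dimension at most two, as in Ref. [7].

Now let $K$ be degenerate, with real orthonormal second eigenfunctions $u,v$. Put
$$f_t=u\cos t+v\sin t,\qquad g=-\partial_n(u+iv),\qquad a_t=a(f_t).$$
The flux of $f_t$ is $\operatorname{Re}(e^{-it}g)$. Let $G$ be the set of Lebesgue points of $g$ at which $g\ne0$, and write $\chi=\arg g$ on $G$. By Lemma 1, the measure $d\mu=|g|^2ds$ gives positive mass to every arc, so $G$ is dense.

**Lemma 2.** *After replacing $v$ by $-v$ if necessary, $\chi:G\to\mathbb R/2\pi\mathbb Z$ is injective and preserves cyclic order. The nodal chord of $f_t$ turns by $+\pi$ when $t$ increases by $\pi$.*

*Proof.* Let $p\in G$. If $\cos(\chi(p)-t)>0$, the flux of $f_t$ has positive averages on short arcs on both sides of $p$, so $p\in I(f_t)$. If the cosine is negative, $p\in I(-f_t)$. Membership of either arc is an open condition in $t$. Hence $p$ is an end of the nodal line exactly when $t=\chi(p)\pm\pi/2$. The two ends $a_t$ and $a_{t+\pi}$ are distinct, so $a_t=p$ for exactly one value $t=t_p$ modulo $2\pi$.

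The continuous circle map $t\mapsto a_t$ thus takes a dense set of values exactly once. By the intermediate value theorem it is monotone, of degree $\pm1$. Choose the sign of $v$ so that the degree is $+1$. Then $p\in I(f_t)$ exactly for $t_p-\pi<t<t_p$. This gives $\chi(p)=t_p-\pi/2$ and proves the first claim.

As $t$ increases by $2\pi$, both ends travel once around the convex boundary without meeting, so the chord turns by $2\pi$. The chord vector at $t+\pi$ is the negative of that at $t$, so each half-period contributes $\pi$. ∎

We keep this choice of $v$ from now on.

### The sign inequality

For a bounded real function $V$ on $\partial K$, regarded as a normal displacement of the wall, define the splitting amplitude
$$Z[V]=\int_{\partial K}V g^2\,ds=\int V e^{2i\chi}\,d\mu . \tag{4}$$
Write $z\wedge z'=\operatorname{Im}(\bar z z')$. A *straight wall* is a maximal line segment in $\partial K$.

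**Lemma 3.** *In a degenerate billiard, $Z[e]\wedge Z[e']>0$ in each of the following cases.*

*(a) Straight walls $W$ and $W'$ meet at a corner, with $W$ first. The functions $e$ and $e'$ vanish off $W$ and $W'$ respectively. On their walls they are continuous, nonnegative and nonconstant, with $e$ nondecreasing and $e'$ nonincreasing.*

*(b) $K$ is a polygon with at least four sides. On one side, parametrised linearly by $\sigma\in[0,1]$, we have $e=1-\sigma$ and $e'=\sigma$. Both vanish elsewhere.*

*Proof.* Place the origin inside $K$ and set $m=(x\cdot n,\,n_1,\,n_2)$. Rellich's identities [18] for a real eigenfunction are
$$\int_{\partial K}(x\cdot n)(\partial_nf)^2ds=2\lambda\|f\|^2,\qquad \int_{\partial K}n\,(\partial_nf)^2ds=0 .$$
Polarising them and using orthonormality gives $Z[m_k]=0$ for $k=1,2,3$.

Consider the two lists of functions
$$\varphi=(m_1,m_2,m_3,e,e'),\qquad \tau=(1,\cos\chi,\sin\chi,\cos2\chi,\sin2\chi),$$
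and the $5\times5$ matrix $T_{jk}=\int\varphi_j\tau_k\,d\mu$. Its upper right $3\times2$ block vanishes. If $T_0$ is its upper left $3\times3$ block, then
$$\det T=\det T_0\cdot\big(Z[e]\wedge Z[e']\big). \tag{5}$$

Cut the boundary so that the wall or walls carrying $e,e'$ come last. Andréief's composition formula [14] gives
$$\det T=\int_{p_1<\dots<p_5}\det[\varphi_j(p_l)]\;\det[\tau_k(p_l)]\;d\mu(p_1)\cdots d\mu(p_5). \tag{6}$$
By Lemma 2 we may take $\chi(p_1)<\dots<\chi(p_5)<\chi(p_1)+2\pi$. The trigonometric Vandermonde determinant is then positive:
$$\det[\tau_k(p_l)]=2^8\prod_{k<l}\sin\frac{\chi(p_l)-\chi(p_k)}2>0 .$$

For the other determinant, note that $n/(x\cdot n)$ moves anticlockwise along the boundary of the convex polar body of $K$. Hence
$$\det[m(p),m(q),m(r)]\ge0\qquad(p<q<r). \tag{7}$$
Equality holds only if the three tangent lines have a common point or are all parallel.

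In case (a), $\det[\varphi_j(p_l)]$ vanishes unless each of $W,W'$ contains one or two of the points. Indeed, an empty wall gives a zero row, and three points on one wall give dependent columns because $m$ is constant there.

If $W$ contains one point, let $\Delta$ be the value of $e$ there. If it contains two, let $\Delta$ be the increase of $e$ between them. Define $\Delta'$ on $W'$ in the same way, using the decrease of $e'$. Subtracting columns on the same wall and expanding along the last two rows gives
$$\det[\varphi_j(p_l)]=\Delta\,\Delta'\,\det[m(p),m(q),m(r)]\ge0 ,$$
where $p<q<r$ remain after one point is deleted from each wall.

This is strictly positive when each wall carries two points with $\Delta,\Delta'>0$ and the fifth point lies off both walls, since its tangent line then misses the corner. Such configurations have positive $\mu^{\otimes5}$ measure.

In case (b), the determinant vanishes unless exactly two points lie on the given side. It then equals
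$$\big(\sigma(p_5)-\sigma(p_4)\big)\det[m(p_1),m(p_2),m(p_3)]\ge0 .$$
It is positive when $p_1,p_2,p_3$ lie on three different sides.

In both cases Eq. (6) gives $\det T>0$. The three-point version of Eq. (6), together with Eq. (7) and Lemma 2, gives $\det T_0\ge0$. Equation (5) proves the claim. ∎

### Proof of Theorem 1

Let $K=K_D$ be degenerate. Two straight walls $W,W'$ meet at $D$. Their outward normals $\nu,\nu'$ form a positively oriented basis. The set $W\cap Q$ is a point or a segment at the far end of $W$.

To first order, the wall pivots about the far end of $W\cap Q$ when $D$ moves outwards, and about its near end when $D$ moves inwards. Accordingly, let $e_+$ rise linearly from 0 to 1 along all of $W$. Let $e_-$ vanish on $W\cap Q$ and rise linearly to 1 on the rest of $W$. Define $e'_\pm$ on $W'$ in the same way, with value 1 at $D$. For a displacement $\xi$, put
$$V_\xi=(\xi\cdot\nu)\,e_{\operatorname{sgn}(\xi\cdot\nu)}+(\xi\cdot\nu')\,e'_{\operatorname{sgn}(\xi\cdot\nu')}.$$

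Since $Q$ need not be smooth, we derive Hadamard's formula directly. Let $\delta_j\to0$ with $\delta_j/|\delta_j|\to\xi$. Let $\psi_j$ be a normalised second or third eigenfunction of $K_j=K_{D+\delta_j}$, with eigenvalue $\Lambda_j$. Along a subsequence, $\psi_j\to\psi$ in the doublet of $K$. For any $f$ in this doublet, Green's formula gives
$$(\Lambda_j-\lambda)\int_{K\cap K_j}f\psi_j=\int_{\partial(K\cap K_j)}(\psi_j\partial_nf-f\partial_n\psi_j)\,ds .$$

We split the boundary integral into three parts.

- Outside any fixed neighbourhood of $W\cup W'$, the two boundaries eventually coincide and the integrand vanishes.
- The Lipschitz bounds make the integrand $O(|\delta_j|)$ everywhere. Discs of radius $\eta$ about $D$ and the ends of $W\cap Q$ and $W'\cap Q$ therefore contribute $O(\eta|\delta_j|)$.
- On the remaining pieces both boundaries are straight, with signed separation $|\delta_j|(V_\xi+o(1))$. Odd reflection and interior estimates give $C^2$ convergence there. For either sign of the separation, the integrand is $-|\delta_j|\,V_\xi\,\partial_nf\,\partial_n\psi+o(|\delta_j|)$.

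Let $j\to\infty$ and then $\eta\to0$. Taking $f=\psi$ shows that the difference quotient converges, and for general $f$ we obtain
$$\lim_j\frac{\Lambda_j-\lambda}{|\delta_j|}\;\langle f,\psi\rangle=-\int_{\partial K}V_\xi\,\partial_nf\,\partial_n\psi\,ds . \tag{8}$$

The limits of the second and third states are thus orthonormal eigenvectors of the form on the right. Its value on $f_t$ is
$$-\tfrac12\int V_\xi\,d\mu-\tfrac12\operatorname{Re}\big(e^{-2it}Z[V_\xi]\big).$$
Since the sequence was arbitrary, we have, uniformly in the direction of $\delta$,
$$(\lambda_3-\lambda_2)(K_{D+\delta})=|Z[V_\delta]|+o(|\delta|). \tag{9}$$

The map $\xi\mapsto Z[V_\xi]$ is continuous. It is linear on each of the four sectors fixed by the signs of $\xi\cdot\nu$ and $\xi\cdot\nu'$, with positive determinant by Lemma 3(a). It is therefore nonzero for $\xi\ne0$, which proves the conical bounds.

Each sector is mapped onto a sector of angle strictly between 0 and $\pi$. The total increase of $\arg Z[V_\xi]$ around the unit circle is thus a multiple of $2\pi$ lying strictly between 0 and $4\pi$. Hence it is $2\pi$.

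By Eq. (8), the lower state converges, uniformly in the direction, to $\pm f_t$ with $2t=\arg Z[V_\xi]$. So $t$ increases by $\pi$, and Lemmas 1 and 2 give $w=+1$. ∎

### Persistence and elongated billiards

**Lemma 4.** *Let $D$ be a degeneracy point of $Q$, and let $U$ be a sufficiently small disc about $D$. Every billiard close enough to $Q$ has exactly one degeneracy point in $U$.*

*Proof.* By continuity, $\partial U$ remains free of degeneracies and keeps $w=1$. By Theorem 1, the degeneracy points inside are finite in number and each contributes $+1$. ∎

**Lemma 5.** *The ratio of diameter to minimal width is bounded among degenerate billiards.*

*Proof.* Let $K$ have minimal width $d$. Place it in the strip $0\le y\le d$, with horizontal extent $0\le x\le L$. By degeneracy, some real second eigenfunction vanishes at a chosen interior point with $x<d$. By (B), its nodal line lies in $x<(1+c_0)d$. One nodal domain therefore lies in a rectangle with sides $d$ and $(1+c_0)d$, so
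$$\lambda_2d^2/\pi^2\ge1+(1+c_0)^{-2}.$$

The difference body $K-K$ contains the disc of radius $d$, so $K$ contains a vertical chord of length $d$. It also contains a point at horizontal distance at least $L/2$ from that chord. For $0<\varepsilon<1$, their convex hull contains a rectangle with sides $(1-\varepsilon)d$ and $\varepsilon L/2$. Hence
$$\lambda_2d^2/\pi^2\le(1-\varepsilon)^{-2}+16d^2/(\varepsilon L)^2 .$$
Fix $\varepsilon$ with $(1-\varepsilon)^{-2}<1+(1+c_0)^{-2}$. The two inequalities then bound $L/d$. ∎

### Proof of Theorem 3 for quadrilaterals

The equilateral triangle is degenerate, as its classical explicit spectrum shows. No other triangle is [11].

This last fact also follows from Theorem 2 without computation. A non-equilateral triangle has at least three similar copies standing on the same side of a fixed segment. All contain a sufficiently flat isosceles triangle $Q$ on that segment, and $Q$ is nondegenerate by Lemma 5. If the copies were degenerate, $Q$ would have three degeneracy points.

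Now let $Q=ABC$ be non-equilateral, so that it has exactly two degeneracy points. If $D$ lies outside $Q$ and its three caps, then $K_D$ is a triangle standing on one side of $Q$. It is degenerate only if it is equilateral. So the degeneracy points outside the caps correspond exactly to the sides of $Q$ whose two adjacent angles are at most 60°. Up to relabelling, there are three cases.

1. *$A,C<60^\circ$.* Exactly one degeneracy point lies in a cap. By Lemma 4, which cap contains it is locally constant, and this set of triangles is connected. When the angles at $A$ and $C$ are equal, reflection symmetry selects the cap opposite $B$. So it is always that cap.

2. *$A=60^\circ$ and $B>60^\circ$.* Again exactly one point lies in a cap. It persists for nearby triangles of case 1, so it lies opposite $B$.

3. *$A,B>60^\circ$.* Both points lie in caps, and the number in each cap is constant on this connected set. Approaching case 2 with $A=60^\circ$ gives a point opposite $B$. Approaching it with $B=60^\circ$ gives a point opposite $A$.

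Finally, let $Q$ be equilateral. A degeneracy point in the cap opposite $B$ would persist for nearby triangles with $B<60^\circ$, which the three cases exclude. This proves (iii), and also (i) and (ii) when $Q$ is a triangle.

### Proof of Theorem 3 for all polygons

We first record smooth dependence on the vertices near a degenerate convex polygon, allowing vertices of angle 180°. A piecewise affine change of variables gives an analytic family of forms on a fixed domain. Since $\lambda_1<\lambda_2=\lambda_3<\lambda_4$, perturbation theory [19,20] represents the two levels by a smooth real symmetric $2\times2$ matrix $M$. Its differential is the Hadamard form in Eq. (8), with $V$ the normal velocity of the walls.

Degeneracy is therefore the equation
$$F:=M_{22}-M_{11}-2iM_{12}=0,\qquad\text{where}\quad dF=Z[V].$$
By Lemma 3(a), $dF$ has rank two. Thus the degenerate convex $k$-gons form a submanifold of codimension two.

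We prove (i) and (ii) by induction on the number $k$ of vertices of $Q$. Suppose that $Q$ is a counterexample with $k\ge4$, and let $C',C,A,A'$ be consecutive vertices. In case (ii), let $B$ be the vertex with angle at most 60°. Since $A'\ne C'$, a reflection lets us assume $B\ne A'$.

Slide $A$ along its side to $A_s=(1-s)A+sA'$, and call the resulting polygon $Q_s$. Then $Q_1$ has $k-1$ vertices, and the angle at $B$ is unchanged.

By Lemma 4, we may perturb $Q$ while keeping a counterexample, first making the angle at $B$ strictly less than 60° in case (ii). We may thus assume that:

- no $Q_s$ with $s<1$ is degenerate;
- no convex $(k-1)$-gon obtained from $Q_1$ by moving $C$ along the line $C'C$ is degenerate, including $Q_1$ itself.

Each condition fails only on a null set, swept out from a codimension-two manifold by one parameter.

By Theorem 2 and Lemma 4, the two degeneracy points of $Q_s$ move continuously and remain distinct for $0\le s\le1$. We show that a point $D(s)$ which starts in the cap over $CA$ stays in the cap over $CA_s$.

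Suppose that it first reaches the boundary of the cap at $s_*<1$, at the point $D_*$. Since $D_*\notin Q_{s_*}$, it lies on the line $AA'$ or the line $C'C$. Consider $F(s,D)$ for the polygon with vertices $\dots,C',C,D,A_s,A',\dots$ near $(s_*,D_*)$.

Let $z_1,z_2,z_3$ be the amplitudes (4) of three linear functions ranging between 0 and 1. The first rises along $CD_*$, the second falls along $D_*A_{s_*}$, and the third rises along $D_*A_{s_*}$. If $\nu,\nu'$ are the outward normals of these two segments, then
$$dF=(\nu\cdot dD)\,z_1+(\nu'\cdot dD)\,z_2-\kappa\,z_3\,ds,\qquad \kappa=(A-A')\cdot\nu'\ge0 .$$
Lemma 3(a) gives $z_1\wedge z_2>0$. By the implicit function theorem, $F=0$ has a unique local solution for $D$ as a function of $s$. It is smooth, and it agrees with $D(s)$ for $s\le s_*$.

If $D_*$ lies on the line $AA'$, sliding $A_s$ does not change the polygon. The solution is then the constant $D_*$. This is impossible, because $D(s)$ lies in the open cap for $s<s_*$.

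Otherwise $D_*$ lies on the line $C'C$, and $\kappa>0$. The polygon has $k\ge4$ sides, one of which is $D_*A_{s_*}$, so Lemma 3(b) gives $z_2\wedge z_3>0$. Taking the wedge product of $dF=0$ with $z_2$, we obtain
$$\nu\cdot\frac{dD}{ds}=-\kappa\,\frac{z_2\wedge z_3}{z_1\wedge z_2}<0 .$$
Hence $D(s)$ was beyond the line $C'C$ just before $s_*$. This is again a contradiction.

It remains to consider $s=1$. By continuity, $D(1)$ lies on or beyond the line $CA'$, and on or inside the lines $AA'$ and $C'C$. It is not in $Q_1$, so it lies strictly beyond $CA'$. It lies in the wedge at $A'$ spanned by $C-A'$ and $A-A'$, and hence strictly inside the line of the next side of $Q_1$ at $A'$. The second genericity condition keeps it off the line $C'C$. Thus $D(1)$ lies in the cap of $Q_1$ over $CA'$.

Every degeneracy point in the original cap therefore gives a distinct one in the cap of $Q_1$. So $Q_1$ is a counterexample with fewer vertices, which completes the induction. ∎

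For the Corollary, take a degenerate convex polygon with at least four vertices and any vertex $B$. Choose a vertex $D$ not adjacent to $B$, and apply (ii) to the polygon formed by the vertices other than $D$. Triangles were treated above, and sharpness follows from (iii).
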